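\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\df}{\mathfrak{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Convergence of Utility Maximisation under Transaction Costs\\ for Markets with Jumps}
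\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the value of utility maximisation under proportional transaction costs converges along extended weakly convergent markets with jumps, provided that the jumps cannot bankrupt an investor who respects the portfolio constraint. The proviso is void for long-only investors and cannot be dropped in general. The result was known for continuous limiting prices. We allow several assets, random costs and c\`adl\`ag limits with predictable jumps, and we need no assumption on the absence of arbitrage. In fact, extended weak convergence can be relaxed to convergence of conditional expectations at fixed times together with two conditions on consecutive increments: no news immediately before a jump gives the upper bound, and no news immediately after a jump gives the lower bound. We also identify the limits of optimal strategies and apply the results to exponential L\'evy markets.
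\end{abstract}

\section{Introduction}

This paper concerns the stability of optimal investment under proportional transaction costs when prices can jump. We write $\D$ for the space of c\`adl\`ag paths $[0,1]\to\R^m$ with Skorokhod's $J_1$ topology. Consider a sequence of markets whose prices and costs are functions of state processes $X^n$, and let $u_n(x)$ be the largest expected utility of terminal wealth that a solvent investor with capital $x$ can achieve in the $n$-th market. If $X^n\Rightarrow X$ on $\D$, one would like to know when
\begin{equation}\label{eq:goal}
u_n(x)\;\longrightarrow\;u(x),
\end{equation}
where $u$ is the value in the market described by $X$. The question arises whenever a model is discretised or its parameters are perturbed.

Since the value depends on the flow of information, weak convergence alone is not enough. The natural strengthening is the extended weak convergence of Aldous \cite{Ald81}. Without transaction costs even this is insufficient \cite{BDG,BDD}. With transaction costs, Bayraktar, Dolinskyi \& Dolinsky \cite{BDD} proved that it does imply \eqref{eq:goal}. They consider one risky asset with \emph{continuous} prices, and they assume strictly consistent price systems in all the markets, with a uniform margin and contiguous measures. See also the recent work of Kabanov \& Sidorenko \cite{KSid}. As far as we know, the problem has remained open when the limiting prices jump. The transaction cost problem itself has long been understood for c\`adl\`ag prices \cite{CS06,CzS}, so it is only the passage to the limit that is missing.

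Jumps raise three difficulties. A trade made immediately before a jump and a trade made immediately after it have the same limiting time but different prices. News that arrives immediately before a jump is invisible at fixed times, but it is valuable. Finally, a jump of vanishing probability still restricts a solvent investor. The first two are also the reason that limit theorems for optimal stopping have asked for a continuous or quasi-left-continuous limit \cite{Ald81,LP,CT,BBPSZ}.

We resolve the problem in Theorem \ref{thm:main}. In particular, \eqref{eq:goal} holds under extended weak convergence and the usual uniform integrability, as soon as the jumps cannot bankrupt an investor who respects the portfolio constraint (Corollary \ref{cor:ext}). The limit may have predictable jumps, and no consistent price system is needed, not even in the limit.

\subsection{Consecutive increments}

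Our starting point is the work of S{\o}jmark \& Wunderlich \cite{SW}. They show that It\^o integrals with well-behaved integrators converge in the $J_1$ and $M_1$ topologies if large increments of the integrand do not come immediately before large increments of the integrator. This condition of asymptotically vanishing consecutive increments (AVCI) goes back to Jakubowski \cite{Jak}. It fixes the order of events within a vanishing interval of time without requiring the two processes to converge together. Their proofs discretise a process at the times when it has moved by a given amount, and in \cite[Thm.~3.4]{SW} they use optional stopping to determine what a martingale can do within such an interval.

The gains from trade are stochastic integrals, but \cite[Thm.~2.6]{SW} does not apply to them. The integrand is chosen by the investor, and a good investor violates AVCI on purpose (Example \ref{ex:split}). We therefore impose AVCI on the investor's \emph{information}, that is, on the martingales $\E^n[h(X^n)\,|\,\F^n_t]$, and leave the strategies free. Each trade is marked with the current values of the state and of these martingales. In the limit, AVCI leaves two possibilities: either the trade is made at the price after the jump, or nothing at all has moved when it is made. Optional stopping shows that trades of the second kind are predictable, so that the limiting investor can make them too.

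Several other ideas are borrowed. Strategies that trade on both sides of a jump are due to Campi \& Schachermayer \cite{CS06}, and have an older counterpart in the quasi-stopping times of Bismut \cite{Bis}. From \cite{BDD} we take the projection of a limiting strategy onto the state process and the device of liquidating when a safety margin is used up. Lemma \ref{lem:bound} is a c\`adl\`ag relative of an estimate in \cite{CPSY}, which bounds wealth by the number of price fluctuations.

\subsection{Overview of the paper}

Section \ref{sec:main} describes the markets, introduces the conditions and states the main results. Section \ref{sec:ex} gives four short examples, which show why the limit needs a larger class of strategies and how \eqref{eq:goal} can fail. Section \ref{sec:levy} treats exponential L\'evy markets. The proofs are collected in Sections \ref{sec:proofs} and \ref{sec:prooflevy}.

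\section{Convergence of utility maximisation problems}\label{sec:main}

Throughout, $X^n$ is an adapted c\`adl\`ag $\R^m$-valued process on a filtered probability space $(\Omega^n,\F^n,(\F^n_t)_{t\le1},\Pro^n)$ satisfying the usual conditions. We assume that $X^n\Rightarrow X$ on $\D$, that $X$ is almost surely continuous at time $1$, and that $(\F_t)$ is the usual augmentation of the natural filtration of $X$. Objects are defined for the limiting market, and their counterparts in the $n$-th market carry an index $n$.

\subsection{Markets, strategies and values}

We use Kabanov's conic model \cite{KS09}. A portfolio is a vector $\varphi\in\R^{1+d}$ of physical units, and $e_0$ denotes one unit of cash.

\begin{defi}[Costs and constraints]\label{def:market}
Let $\xi\mapsto a(\xi)$ be a continuous map from $\R^m$ to the $(1+d)\times p$ matrices. Its columns $a_j(\xi)$ are the portfolios given up in the $p$ basic trades, and $K(\xi):=a(\xi)\R^p_+$ is the \emph{solvency cone}. For each $\xi$, we assume that $\R_+^{1+d}\setminus\{0\}\subseteq\inte K(\xi)$ and that there is a vector $w$ with $w\cdot a_j(\xi)>0$ for all $j$ (efficient friction).

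A \emph{constraint} is a family of closed convex cones with $\R_+^{1+d}\subseteq C(\xi)\subseteq K(\xi)$ for which $(\varphi,\xi)\mapsto\dist(\varphi,C(\xi))$ is continuous.
\end{defi}

The main examples are plain solvency, $C=K$, and the \emph{long-only} constraint $C=\R^{1+d}_+$. The liquidation value is
\[
\ell(\varphi,\xi):=\max\{c\in\R:\ \varphi-ce_0\in K(\xi)\}.
\]
It is elementary that $\ell$ is finite and jointly continuous, that it is concave and positively homogeneous in $\varphi$, and that $\ell(\varphi,\xi)\ge0$ exactly when $\varphi\in K(\xi)$. By convexity, the set $O:=\{(\varphi,\xi):\varphi\in\inte C(\xi)\}$ is open.

The model of \cite{BDD} has one stock with price $e^\xi$ and a cost rate $\kappa\in(0,1)$. It corresponds to
\begin{equation}\label{eq:onestock}
a_1(\xi)=(1+\kappa,\,-e^{-\xi}),\qquad a_2(\xi)=(-(1-\kappa),\,e^{-\xi}).
\end{equation}
In general, $X$ may contain log-prices, random cost rates and further observable factors.

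\begin{defi}[Strategies]\label{def:strat}
A \emph{strategy} is an adapted c\`adl\`ag process $L$ with values in $\R^p_+$, non-decreasing coordinates and $L_{0-}:=0$. With capital $x>0$, its holdings and terminal wealth are
\[
\varphi_t=xe_0-\int_{[0,t]}a(X_s)\dd L_s,\qquad W=\ell(\varphi_1,X_1).
\]
It is \emph{admissible} if, almost surely, $\varphi_t\in C(X_t)$ for all $t$.

A \emph{split strategy} is a pair $(A,B)$ of strategies, where $B$ is predictable and $B_0=0$. The trades of $B$ are made before the jumps of $X$. Thus, we set $W=\ell(\varphi_1,X_1)$ with
\[
\varphi_t=xe_0-\int_{[0,t]}a(X_s)\dd A_s-\int_{(0,t]}a(X_{s-})\dd B_s,\qquad
\varphi^\circ_t=\varphi_{t-}-a(X_{t-})\Delta B_t .
\]
It is \emph{admissible} if, almost surely, $\varphi_t\in C(X_t)$ for all $t$ and $\varphi_t^\circ\in C(X_{t-})$ for all $t>0$.
\end{defi}

Let $U:(0,\infty)\times\D\to\R$ be continuous, and concave and non-decreasing in its first argument. Set $U(0,\alpha):=\inf_{v>0}U(v,\alpha)$. We define
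\[
u(x):=\sup\E[U(W,X)],
\]
where the supremum runs over the admissible strategies with capital $x$, and an expectation is $-\infty$ if the negative part is not integrable. The supremum over admissible split strategies is denoted by $\bar u(x)$, so $u\le\bar u$. It is enough for $U$ to be defined on a closed set of paths that carries all the laws involved.

We keep the integrability assumption of \cite[Assump.~2.3]{BDD}: for each $x>0$,
\begin{equation}\label{eq:UI}
\{U^-(x,X^n)\}_{n}\quad\text{and}\quad\{U^+(W^n,X^n)\}_{n,W^n}\quad\text{are uniformly integrable},\tag{UI}
\end{equation}
where $W^n$ runs over the terminal wealths of the admissible strategies with capital $x$. This is automatic if $U$ is bounded above and does not depend on the path.

\subsection{Conditions on the information and the jumps}

\begin{defi}[Consecutive increments]
For c\`adl\`ag paths $y,z$ in Euclidean spaces, put
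\[
\hat w_\delta(y,z):=\sup\bigl\{|y_t-y_s|\wedge|z_u-z_t|:\ 0\le s<t<u\le(s+\delta)\wedge1\bigr\}.
\]
Following \cite[Def.~2.2]{SW}, the pairs $(Y^n,Z^n)$ satisfy \emph{AVCI} if, for all $\gamma>0$,
\[
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \Pro^n\bigl(\hat w_\delta(Y^n,Z^n)>\gamma\bigr)=0 .
\]
\end{defi}

The order of the pair matters. For $h\in C_b(\D)$, let $M^{n,h}$ and $M^h$ be the c\`adl\`ag martingales
\[
M^{n,h}_t:=\E^n[h(X^n)\,|\,\F^n_t],\qquad M^h_t:=\E[h(X)\,|\,\F_t].
\]

\begin{defi}[Conditions on the information]\label{def:info}\
\begin{enumerate}
\item[(I)] \emph{Fixed times.} There is a dense set $\T\subseteq(0,1)$ of almost sure continuity times of $X$ such that $(X^n,M^{n,h}_t)\Rightarrow(X,M^h_t)$ on $\D\times\R$ for all $t\in\T$ and $h\in C_b(\D)$.
\item[(NW)] \emph{No warning.} The pairs $(M^{n,h},X^n)$ satisfy AVCI for all $h\in C_b(\D)$.
\item[(ND)] \emph{No delay.} The pairs $(X^n,M^{n,h})$ satisfy AVCI for all $h\in C_b(\D)$.
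\end{enumerate}
\end{defi}

Condition (I) is in the spirit of Hellwig's information topology; see \cite{BBPSZ}. The other two conditions do not restrict the martingales away from the jumps of $X^n$. Our last condition says that an investor who is safely within the constraint survives the next jump.

\begin{defi}[Safe jumps]
Condition (SJ) holds if, for each compact $\Gamma\subseteq O$ and all large $n$, it is almost surely true that
\[
(\varphi,X^n_{t-})\in\Gamma\quad\Longrightarrow\quad\varphi\in K(X^n_t),\qquad\text{for all }\varphi\in\R^{1+d}\text{ and }t\in(0,1].
\]
\end{defi}

This is automatic when $C$ does not depend on $\xi$, as in the long-only case. It also holds for every constraint if $|\Delta X^n|\le\delta_n$ for some constants $\delta_n\to0$.

\subsection{Convergence of values and strategies}

\begin{theorem}[Continuity of the value]\label{thm:main}
Assume \eqref{eq:UI} and \textup{(I)}, and let $x>0$.
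\begin{enumerate}[(a)]
\item If \textup{(NW)} holds, then $\limsup_n u_n(x)\le\bar u(x)$.
\item If \textup{(SJ)} holds, and either \textup{(ND)} holds or $C$ does not depend on $\xi$, then
\[
\liminf_n u_n(x)\;\ge\;\bar u(x)\;=\;u(x).
\]
\end{enumerate}
Under both sets of conditions, $u_n(x)\to u(x)$.
\end{theorem}

Extended weak convergence \cite{Ald81} implies that, for every $h\in C_b(\D)$,
\begin{equation}\label{eq:ext}
(X^n,M^{n,h})\Rightarrow(X,M^h)\quad\text{on }\bigl(\D([0,1];\R^{m+1}),J_1\bigr),
\end{equation}
and this is all that we shall use of it.

\begin{prop}[Sufficient conditions]\label{prop:suff}\
\begin{enumerate}[(i)]
\item If \eqref{eq:ext} holds for all $h\in C_b(\D)$, then \textup{(I)}, \textup{(NW)} and \textup{(ND)} hold.
\item If $X$ is continuous, then \textup{(NW)} and \textup{(ND)} hold.
\item Condition \textup{(NW)} follows from Aldous' criterion: for all $\gamma>0$,
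\[
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{\sigma\le\tau\le(\sigma+\delta)\wedge1}\Pro^n\bigl(|X^n_\tau-X^n_\sigma|\ge\gamma\bigr)=0,
\]
where $\sigma$ and $\tau$ are $(\F^n_t)$-stopping times.
\end{enumerate}
\end{prop}

Combining the two results gives the answer to our initial question.

\begin{cor}[Extended weak convergence]\label{cor:ext}
Under extended weak convergence, \eqref{eq:UI} and \textup{(SJ)}, we have $u_n(x)\to u(x)$ for all $x>0$.
\end{cor}

For continuous prices, this is the convergence of \cite[Thm.~3.1]{BDD} without the consistent price systems and the contiguity assumed there. We next describe the limits of optimal strategies.

\begin{theorem}[Limits of optimal strategies]\label{thm:opt}
Assume all the conditions of Theorem \ref{thm:main}. Consider admissible strategies with capital $x$ such that $\E^n[U(W^n,X^n)]-u_n(x)\to0$. Then $(X^n,\varphi^n,W^n)$ is tight on $\D\times L^1([0,1];\R^{1+d})\times\R$. For each limit point $(X,\varphi,W)$, the process $\E[\varphi\,|\,X]$ gives the holdings of an admissible split strategy that attains $u(x)$.

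If $U$ is strictly concave in its first argument, then all optimal split strategies have the same terminal wealth $W^*$, and $(X^n,W^n)\Rightarrow(X,W^*)$.
\end{theorem}

\section{What can go wrong at a jump}\label{sec:ex}

In this section we use the model \eqref{eq:onestock} with natural filtrations, $U(v)=1-e^{-v}$, $\kappa=1/11$ and $c=1/2$. Buying the stock and selling it again multiplies wealth by the price ratio and by $\theta:=(1-\kappa)/(1+\kappa)=5/6$. Note that
\begin{equation}\label{eq:numbers}
\theta\cosh c\;<\;1\;<\;\theta e^{c/2}.
\end{equation}

\subsection{Trading immediately before a jump}

\begin{example}[Split strategies are needed]\label{ex:split}
Let $X^n=X$ equal $-t$ on $[0,\frac12)$ and $c-\frac12$ on $[\frac12,1]$, and take the long-only constraint. The best wealth is $x\theta e^c$. It is attained by a split strategy that buys just before the jump, and by no ordinary strategy. Buying at time $\frac12-\frac1n$ is asymptotically optimal. The stock holdings then converge to a multiple of $\ind_{[1/2,1]}$, whose It\^o integral against the price is zero. So the gains from trade do not converge to the integral of the limiting holdings.
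\end{example}

\subsection{Warnings, divided jumps and rare crashes}

For the next two examples, let $\zeta=\pm1$ be a fair sign, let $X=c\zeta\ind_{[1/2,1]}$, and take the long-only constraint. Putting a fraction $\pi$ of the capital into the stock before the jump gives an expected wealth of $x(1-\pi+\pi\theta\cosh c)\le x$. Hence $u(x)=\bar u(x)=U(x)$ by Jensen's inequality.

\begin{example}[(NW) cannot be dropped]
Let $X^n=X+\frac\zeta n\ind_{[1/2-1/n,\,1/2)}$. Then $X^n\to X$ uniformly, and (I), (ND) and (SJ) hold. But the $n$-th investor learns $\zeta$ before the jump, so
\[
\liminf_n u_n(x)\ge\tfrac12U(x\theta e^c)+\tfrac12U(x)>u(x).
\]
\end{example}

\begin{example}[$M_1$ convergence is not enough]\label{ex:M1}
Let $X^n=\frac c2\zeta\,(\ind_{[1/2,1]}+\ind_{[1/2+1/n,1]})$. Then $X^n\to X$ in the $M_1$ topology, and all information arrives at time $\frac12$ in every market. Buying after an upward first step gives $u_n(x)\ge\frac12U(x\theta e^{c/2})+\frac12U(x)>u(x)$, by \eqref{eq:numbers}.
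\end{example}

\begin{remark}
Example \ref{ex:M1} relies on an arbitrage. Suppose instead that the prices $S^n$ are martingales under measures $\mathbb Q^n$, with uniformly integrable terminal values, and that $(\Pro^n)$ and $(\mathbb Q^n)$ are mutually contiguous. Contiguity preserves tightness, and a uniformly integrable family of martingales that is $M_1$ tight is $J_1$ tight \cite[Thm.~3.4]{SW}. So the $M_1$ convergence of such prices is already $J_1$ convergence.
\end{remark}

The last example is a version of a familiar effect in discrete-time approximations; compare \cite{Rog}.

\begin{example}[(SJ) cannot be dropped]\label{ex:crash}
Take $C=K$ and $X_t=ct$. In the $n$-th market, the price $e^{ct}$ is multiplied by independent uniform variables on $(0,1)$ at the times of a Poisson process of rate $1/n$. These markets converge in the extended sense (see Section \ref{sec:levy}).

A position with negative cash would not survive a deep crash, so admissible strategies have $\varphi^{n,0}_t\ge0$ for $t<1$; the argument is given in Section \ref{sec:prooflevy}. If no crash occurs, then
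\[
\max\bigl(1,\theta e^{c(1-t)}\bigr)\,\varphi^{n,0}_t+(1-\kappa)e^c\,\varphi^{n,1}_t
\]
is non-increasing in $t$, and hence $W^n\le x\theta e^c$. Thus $\limsup_nu_n(x)\le U(x\theta e^c)$. The limiting investor can borrow $\varepsilon x$ and end with $x((1+\varepsilon)\theta e^c-\varepsilon)>x\theta e^c$.
\end{example}

We do not claim that (NW) and (SJ) are necessary for each individual sequence of markets, and we leave open whether (ND) can be removed for general constraints.

\section{Applications to exponential L\'evy markets}\label{sec:levy}

Let $m=d$ and $a(\xi)=\operatorname{diag}(1,e^{-\xi^1},\dots,e^{-\xi^d})\,a(0)$, so that $X$ is the vector of log-prices and the cost rates are constant. Suppose that the $X^n$ have independent increments and carry their natural filtrations, and that $X$ is a L\'evy process with L\'evy measure $\nu$. This covers random walks. For such processes, weak convergence implies extended weak convergence \cite[Cor.~2]{JSl}. Corollary \ref{cor:ext} therefore gives \eqref{eq:goal} for long-only investors under \eqref{eq:UI} alone.

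For plain solvency, (SJ) typically fails. However, solvency in the limiting market then forces a smaller constraint on the investor, to which Theorem \ref{thm:main} does apply.

\begin{theorem}[Solvent investors in L\'evy markets]\label{thm:levy}
In the above setting, let $C=K$, assume \eqref{eq:UI}, and put $\Sigma:=\{0\}\cup\operatorname{supp}\nu$. Suppose there are constants $\delta_n\to0$ such that, almost surely, $\dist(\Delta X^n_t,\Sigma)\le\delta_n$ for all $t$. Then $u_n(x)\to u(x)$ for all $x>0$.
\end{theorem}

The condition on the jumps is void when $\nu$ has full support, as in the one-dimensional Merton, Kou and variance gamma models. By Example \ref{ex:crash}, it cannot be omitted in general.

\section{Proofs of the results from Section \ref{sec:main}}\label{sec:proofs}

For $l\in\R^p_+$, we write $|l|$ for the sum of the coordinates. We use the following fact repeatedly. If $(X^n,Z^n_i)\Rightarrow(X,f_i(X))$ for countably many Borel functions $f_i$, then these convergences hold jointly, because the joint laws are tight and have only one possible limit.

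\subsection{A pathwise bound on the trading volume}

\begin{lem}[Solvency bounds the volume]\label{lem:bound}
There is an upper semicontinuous function $\Phi:\D\to[0,\infty)$ such that every admissible strategy with capital $x$, in any of the markets, satisfies $|L_1|\le x\,\Phi(X)$ almost surely.
\end{lem}

\begin{proof}
Fix an integer $R$ and a path $X$ in the ball of radius $R$. By efficient friction and compactness, there are $\delta>0$ and $\Lambda\ge1$, depending only on $R$, with two properties. First, $|a_j|\le\Lambda$ on the ball. Second, for each $\xi_0$ in the ball there is a $w$ with $|w|\le\Lambda$ and $w\cdot a_j(\xi)\ge1$ for all $j$ and all $|\xi-\xi_0|\le\delta$.

Let $\sigma_0=0$ and $\sigma_{k+1}=\inf\{t>\sigma_k:|X_t-X_{\sigma_k}|>\delta\}$, and choose $w$ for $\xi_0=X_{\sigma_k}$. For $t\in[\sigma_k,\sigma_{k+1})\cap[0,1]$ we have $\varphi_t\in K(X_t)$, so
\[
0\;\le\;w\cdot\varphi_t\;\le\;w\cdot\varphi_{\sigma_k-}-\bigl(|L_t|-|L_{\sigma_k-}|\bigr).
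\]
Since $|\varphi_{\sigma_k-}|\le x+\Lambda|L_{\sigma_k-}|$, this gives
\[
x+\Lambda|L_t|\;\le\;(1+\Lambda^2)\bigl(x+\Lambda|L_{\sigma_k-}|\bigr).
\]
Hence $|L_1|\le x(1+\Lambda^2)^{1+N_\delta(X)}$, where $N_\delta$ is the largest number of non-overlapping increments of size at least $\delta$. Both $N_\delta$ and the supremum norm are bounded on compact subsets of $\D$; see \cite[Cor.~A.9]{SW}. Taking the least possible $R$ for each path, we obtain a locally bounded function of the path. We let $\Phi$ be its upper semicontinuous envelope.
\end{proof}

\subsection{The key consequence of AVCI}

\begin{prop}[Limits of strategies]\label{prop:limit}
Assume \textup{(I)} and \textup{(NW)}, and let $L^n$ be admissible strategies with capital $x$. Every subsequence has a further subsequence along which
\[
(X^n,\varphi^n,W^n)\Rightarrow(X,\varphi,W)\quad\text{on }\D\times L^1([0,1];\R^{1+d})\times\R .
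\]
Here $\varphi$ and $W$ are bounded by a finite function of $X$. The process $\E[\varphi\,|\,X]$ gives the holdings of an admissible split strategy with capital $x$ and terminal wealth $\hat W\ge\E[W\,|\,X]$.
\end{prop}

\begin{proof}
\emph{Step 1: marking the trades.} Choose functions $h_j\in C_b(\D)$, $j\ge1$, bounded by $1$, that separate the finite signed measures on $\D$. Put $Y^{n,0}=X^n$ and $Y^{n,j}=M^{n,h_j}$. Then $Y^n=(Y^{n,j})_{j\ge0}$ is c\`adl\`ag with values in $E:=\R^m\times[-1,1]^{\mathbb N}$. Define $Y$ in the same way, as a Borel function of $X$. Let $Q\subseteq\T$ be countable and dense. Consider the $\R^p_+$-valued random measures
\[
\mu^n(\mathrm dt,\mathrm dy,\mathrm dz):=\delta_{(Y^n_t,\,|L^n_t|)}(\mathrm dy,\mathrm dz)\dd L^n_t\qquad\text{on }[0,1]\times E\times\R_+,
\]
and the variables $\varepsilon^n_{j,r}:=1\wedge\hat w_{1/r}(Y^{n,j},X^n)$ for integers $j\ge0$ and $r\ge1$.

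By Lemma \ref{lem:bound}, while $X^n$ is in a given compact set, $\mu^n$ has bounded mass and is supported in a fixed compact set. So the $\mu^n$ are tight for the weak topology. Passing to a subsequence and using Skorokhod's representation, we may assume that
\[
\bigl(X^n,(Y^n_q)_{q\in Q},(\varepsilon^n_{j,r})_{j,r},\mu^n\bigr)\;\longrightarrow\;\bigl(X,(Y_q)_{q\in Q},(\varepsilon_{j,r})_{j,r},\mu\bigr)\quad\text{almost surely}.
\]
The second component of the limit is identified by (I). The mass of $\mu$ is at most $x\Phi(X)$.

The pairs $(Y^{n,j},X^n)$ satisfy AVCI. For $j\ge1$ this is (NW), and for $j=0$ it follows from $J_1$ tightness \cite[Thm.~12.4]{Bil}. As $\varepsilon_{j,r}$ is non-increasing in $r$, we conclude that $\varepsilon_{j,r}\downarrow0$ almost surely as $r\to\infty$.

\emph{Step 2: the two kinds of trades.} We claim that, almost surely, $\mu$-almost every $(t,y,z)$ satisfies
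\begin{equation}\label{eq:dichotomy}
y^0=X_t,\qquad\text{or}\qquad 0<t<1\ \text{ and }\ y=Y_{t-}.
\end{equation}
For $t\in\{0,1\}$, the first alternative holds, since $X^n_{t_n}\to X_t$ whenever $t_n\to t$. Next, let $q<q'$ be in $Q$ with $q'-q\le1/r$, and let $f\ge0$ be continuous and positive exactly on $(q,q')$. The definition of $\hat w$ gives
\[
\int f(t)\,\Bigl(1\wedge|y^j-Y^{n,j}_q|\wedge|X^n_{q'}-y^0|-\varepsilon^n_{j,r}\Bigr)^+\dd\mu^n=0,
\]
and this identity passes to the limit. Hence, for $\mu$-almost every point with $0<t<1$,
\[
1\wedge|y^j-Y^j_q|\wedge|X_{q'}-y^0|\le\varepsilon_{j,r}
\]
holds for all $j$, all $r$ and all such $q<t<q'$. Letting $q\uparrow t$ and $q'\downarrow t$, and then $r\to\infty$, we obtain $|y^j-Y^j_{t-}|\wedge|X_t-y^0|=0$ for all $j$. This proves \eqref{eq:dichotomy}.

Let $Z:=\{(t,y,z):0<t<1,\ y=Y_{t-}\}$. Define $B_t$ and $A_t$ as the $\mu$-measures of the parts of $Z$ and of its complement that lie at times up to $t$. These processes need not be adapted to the filtration of $X$, but we define $\varphi$, $\varphi^\circ$ and $W$ from them by the formulas in Definition \ref{def:strat}. By \eqref{eq:dichotomy},
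\begin{equation}\label{eq:holdings}
\varphi_t=xe_0-\int\ind_{\{s\le t\}}\,a(y^0)\,\mu(\mathrm ds,\mathrm dy,\mathrm dz).
\end{equation}
The same formula gives $\varphi^n$ in terms of $\mu^n$.

\emph{Step 3: the constraints.} We argue path by path. By \eqref{eq:holdings}, $(\varphi^n_t,X^n_t)\to(\varphi_t,X_t)$ for $t=1$ and for all but countably many other $t$, and the $\varphi^n$ are uniformly bounded. This gives the convergence in the statement. By right-continuity, it also gives $\varphi_t\in C(X_t)$ for all $t$.

Now suppose $\Delta X_t\ne0$. We show that
\begin{equation}\label{eq:prejump}
\varphi^\circ_t\in C(X_{t-}).
\end{equation}
Let $t_n\to t$ be the corresponding jump times of $X^n$. Let $\chi$ be a continuous function that equals $1$ near $X_{t-}$ and $0$ near $X_t$. If $q<t<q'$ are close enough to $t$, then, for large $n$, we have $\chi(X^n)=1$ on $[q,t_n)$ and $\chi(X^n)=0$ on $[t_n,q']$. Therefore,
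\[
\varphi^n_{t_n-}=\varphi^n_q-\int\ind_{\{q<s\le q'\}}\,\chi(y^0)\,a(y^0)\,\mu^n(\mathrm ds,\mathrm dy,\mathrm dz).
\]
Choose $q$ and $q'$ to be times not charged by $\mu$. Let $n\to\infty$, and then $q\uparrow t$ and $q'\downarrow t$. By \eqref{eq:dichotomy}, the mass of $\mu$ at time $t$ has $y^0=X_{t-}$ on $Z$ and $y^0=X_t$ off $Z$. So $\varphi^n_{t_n-}\to\varphi_{t-}-a(X_{t-})\Delta B_t=\varphi_t^\circ$. Since $\varphi^n_{t_n-}\in C(X^n_{t_n-})$ and $X^n_{t_n-}\to X_{t-}$, we get \eqref{eq:prejump}.

\emph{Step 4: optional stopping.} A hat will denote the mean under a regular conditional law of $\mu$ given $X$. These means are finite, because the mass of $\mu$ is at most $x\Phi(X)$. We prove that $\hat B$ is predictable and that $\hat A$ is adapted.

Fix $j\ge1$, $R>0$ and $q\in Q$. The mass of $\mu^n$ on $\{z<R\}$ is at most $R$, and hence so is that of $\mu$. Let $F(t,y,z,y')$ be bounded and continuous, and zero whenever $t\le q$ or $z\ge R$. The process $F(t,Y^n_t,|L^n_t|,Y^n_q)$ is optional, and the optional projection of $h_j(X^n)$ is $Y^{n,j}$. So, on the original spaces,
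\[
\E^n\int F(t,y,z,Y^n_q)\,\bigl(h_j(X^n)-y^j\bigr)\dd\mu^n=0 .
\]
By bounded convergence,
\begin{equation}\label{eq:OS}
\E\int F(t,y,z,Y_q)\,\bigl(h_j(X)-y^j\bigr)\dd\mu=0 .
\end{equation}
This says that certain finite signed measures vanish on $\{t>q,\ z<R\}$. It therefore extends to bounded Borel functions $F$ that are zero outside this set.

Fix $s\le1$, a metric $\varrho$ on $E$, a constant $\lambda>0$ and points $q_1<\dots<q_k$ in $Q$. Sum \eqref{eq:OS} over $i<k$, with $q=q_i$ and
\[
F=\ind_{\{q_i<t\le q_{i+1}\}}\,\ind_{\{t\le s\}}\,\ind_{\{z<R\}}\,\bigl(1-\lambda\varrho(y,y')\bigr)^+ .
\]
Let the points fill up $(0,1)$, so that $Y_{q_i}$ tends to $Y_{t-}$, and then let $\lambda\to\infty$. Write $B^R$ for the part of $B$ that comes from $\{z<R\}$. As $y^j=M^{h_j}_{t-}$ on $Z$, we obtain, after conditioning on $X$,
\[
\E\bigl[h_j(X)\hat B^R_s\bigr]=\E\int_{(0,s]}M^{h_j}_{t-}\dd\hat B^R_t .
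\]
Let $P$ be the dual predictable projection of the bounded increasing process $\hat B^R$ \cite[Ch.~VI]{DM}. The predictable projection of $h_j(X)$ is $M^{h_j}_-$. So the right-hand side equals $\E\int_{(0,s]}M^{h_j}_{t-}\dd P_t=\E[h_j(X)P_s]$. Both $\hat B^R_s$ and $P_s$ are functions of $X$, and the $h_j$ separate measures. Hence $\hat B^R=P$. Letting $R\to\infty$ shows that $\hat B$ is predictable.

Next, let $F(t,z)$ be bounded and continuous, and zero whenever $t\ge q$ or $z\ge R$. Then $\int F\dd\mu^n$ is $\F^n_q$-measurable, so it is orthogonal to $h_j(X^n)-Y^{n,j}_q$. We pass to the limit and let $F$ increase to $\ind_{\{t<q,\,z<R\}}$. With $G:=\mu(t<q,\ z<R)$, this gives
\[
\E[h_j(X)\hat G]=\E[M^{h_j}_q\hat G]=\E\bigl[h_j(X)\,\E[\hat G\,|\,\F_q]\bigr].
\]
So $\hat G$ is $\F_q$-measurable. Letting $R\to\infty$ and $q\downarrow t$ shows that $\hat A_t+\hat B_t$ is $\F_t$-measurable for $t<1$. For $t=1$ this is trivial. Thus $\hat A$ is adapted.

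\emph{Step 5: admissibility.} The pair $(\hat A,\hat B)$ is a split strategy with holdings $\hat\varphi$. The cones are convex and are determined by $X$. So Step 3 gives $\hat\varphi_t\in C(X_t)$ for all $t$, and $\hat\varphi^\circ_t\in C(X_{t-})$ at all jump times of $X$.

The set $H:=\{t>0:\hat\varphi^\circ_t\notin C(X_{t-})\}$ is therefore predictable and contains no jump time of $X$. We move $\int\ind_H\dd\hat B$ from $\hat B$ to $\hat A$. This leaves $\hat\varphi$ unchanged. On $H$, it replaces $\hat\varphi^\circ_t$ by $\hat\varphi_{t-}$, which lies in $C(X_{t-})$. The resulting split strategy is admissible. Finally, $\hat W:=\ell(\hat\varphi_1,X_1)\ge\E[W\,|\,X]$ by the concavity of $\ell$.
\end{proof}

\subsection{Approximation by elementary rules}

For a strategy that need not be admissible, we define its \emph{defect} by
\[
\df:=\sup_{t\le1}\dist(\varphi_t,C(X_t)).
\]

\begin{lem}[Announcing the predictable trades]\label{lem:announce}
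Let $W$ be the terminal wealth of an admissible split strategy. There are strategies with the same capital whose terminal wealths tend to $W$ and whose defects tend to $0$, in probability.
\end{lem}

\begin{proof}
Extend the filtration constantly beyond time $1$. The jumps of $B$ are exhausted by predictable times $\rho_k\in(0,1]\cup\{\infty\}$ with disjoint graphs. Let $\beta_k:=\Delta B_{\rho_k}\ind_{\{\rho_k\le1\}}$, which is $\F_{\rho_k-}$-measurable, and let $\rho^r_k\uparrow\rho_k$ announce $\rho_k$. Apply martingale convergence to the coordinates of $\beta_k$, transformed by $b\mapsto b/(1+b)$. This yields $\F_{\rho_k^r}$-measurable vectors $\beta^r_k\in\R^p_+$ with $\beta_k^r\to\beta_k$ almost surely. Consider the strategies
\[
L^{N,r}:=A+B+\sum_{k\le N}\bigl(\beta^r_k\ind_{[\rho^r_k,\infty)}-\beta_k\ind_{[\rho_k,\infty)}\bigr).
\]
They execute the jumps $\beta_k$ with $k>N$ on the wrong side of the jumps of $X$. This changes the holdings by at most $e_N:=2\max_j\sup_t|a_j(X_t)|\sum_{k>N}|\beta_k|$, and $e_N\to0$.

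Fix $N$ and a path. For large $r$, those intervals $[\rho^r_k,\rho_k)$ with $k\le N$ that meet $[0,1]$ are disjoint and have $\rho_k\le1$. Outside them, the holdings of $L^{N,r}$ are within $e_N+o(1)$ of $\varphi$ as $r\to\infty$. On $[\rho_k^r,\rho_k)$, they are within $e_N+o(1)$ of $\varphi^\circ_{\rho_k}$, while $X$ is within $o(1)$ of $X_{\rho_k-}$. Letting $r\to\infty$ and then $N\to\infty$ gives the claim.
\end{proof}

We now introduce strategies that make sense in all the markets at once. An \emph{elementary rule} consists of:
\begin{itemize}
\item a grid $0<q_1<\dots<q_I=1$ in $\T\cup\{1\}$;
\item a level $\varepsilon>0$ such that $X$ almost surely has no jump of size exactly $\varepsilon$;
\item bounded continuous functions $f_1,\dots,f_I,g_1,\dots,g_N:\D\to\R^p_+$, where $N\ge0$.
\end{itemize}
Only countably many levels are excluded. Let $T_k$ be the $k$-th time at which $|\Delta X|>\varepsilon$, with $T_k=\infty$ if there is none. The rule makes the trade $M^{f_i}_{q_i}$ at time $q_i$, and the trade $M^{g_k}_{T_k}$ at time $T_k$ if $T_k\le 1$. In the $n$-th market, it uses $T^n_k$, $M^{n,f_i}$ and $M^{n,g_k}$ instead.

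\begin{lem}[Elementary rules suffice]\label{lem:rules}
The strategies in Lemma \ref{lem:announce} can be taken to come from elementary rules. If $C$ does not depend on $\xi$, one can take $N=0$.
\end{lem}

\begin{proof}
It suffices to approximate a given strategy $L$, with defect $\df$, by rules with nearly the same terminal wealth and with defect at most $\df+o(1)$ in probability.

Fix $\varepsilon$ and a grid. Let $L'$ be $L$ with its jumps at the times $T_k$ removed. Define $\tilde L$ by keeping those jumps and postponing each trade of $L'$ from time $s$ to the first grid point $q(s)\ge s$. As the mesh tends to zero, right-continuity gives
\begin{equation}\label{eq:grid}
\max_i|\tilde\varphi_{q_i}-\varphi_{q_i}|\;\le\;\int_{[0,1]}\max_j|a_j(X_{q(s)})-a_j(X_s)|\dd|L'_s|\;\longrightarrow\;0 .
\end{equation}
In particular, the terminal wealths converge.

For the defect, fix a path and let the mesh be small. On $[0,q_1)$ we have $\tilde\varphi=xe_0$. For $t\in[q_i,q_{i+1})$ there are two cases.
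\begin{itemize}
\item Some $T_k$ lies in $(q_i,t]$. As $L'$ has no jump at $T_k$, its mass on this cell tends to zero. So $\tilde\varphi_t=\varphi_t+o(1)$ by \eqref{eq:grid}.
\item No $T_k$ lies in $(q_i,t]$. Then $\tilde\varphi_t=\varphi_{q_i}+o(1)$ and $|X_t-X_{q_i}|\le2\varepsilon$.
\end{itemize}
The function $\dist(\varphi,C(\xi))$ is uniformly continuous on compact sets. So, if the mesh and then $\varepsilon$ tend to zero, the defect of $\tilde L$ is at most $\df+o(1)$. If $C$ does not depend on $\xi$, we take $L'=L$ instead. The same bound then follows from \eqref{eq:grid} alone.

It remains to adjust the amounts. With high probability there are at most $N$ times $T_k$, if $N$ is large. Each amount is an $\R^p_+$-valued function of $X$ that is known at the time of its trade. We truncate it and approximate it in $L^1$ by $f(X)$, with $f$ bounded, continuous and $\R^p_+$-valued. Conditional expectation is a contraction in $L^1$, so the value of $M^f$ at the time of the trade is an equally good approximation. Since the terminal wealth and the defect depend continuously on the finitely many amounts, the proof is complete.
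\end{proof}

\begin{lem}[Elementary rules converge]\label{lem:ruleconv}
Fix an elementary rule and a capital. Assume \textup{(I)}, and also \textup{(ND)} if $N\ge1$. Then $(X^n,W^n,\df^n)\Rightarrow(X,W,\df)$.
\end{lem}

\begin{proof}
The amounts traded at the grid points converge jointly with $X^n$, by (I); at time $1$ this is trivial. For the other trades, fix $k$ and a coordinate $g$ of $g_k$. Take a second grid in $\T\cup\{1\}$, containing $1$, with mesh smaller than $\delta$. Let $q^+(t)$ be its first point strictly after $t$, with $q^+(1)=1$. Since $|\Delta X^n_{T^n_k}|>\varepsilon$, we have
\[
\varepsilon\wedge\bigl|M^{n,g}_{q^+(T^n_k)}-M^{n,g}_{T^n_k}\bigr|\;\le\;\hat w_\delta(X^n,M^{n,g})\qquad\text{on }\{T^n_k\le1\}.
\]
The time $T_k$ is an almost surely continuous function of the path, and it almost surely avoids the grid. So (I) gives the convergence of $M^{n,g}_{q^+(T^n_k)}\ind_{\{T^n_k\le1\}}$ jointly with $X^n$. Now let $\delta\downarrow0$. By (ND), the right-continuity of $M^g$ and \cite[Thm.~3.2]{Bil}, the amounts $M^{n,g}_{T^n_k}\ind_{\{T^n_k\le1\}}$ converge jointly with $X^n$ as well.

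We may thus assume that the paths and all the amounts converge almost surely. Choose time changes $\lambda_n$ with $X^n\circ\lambda_n\to X$ uniformly. For large $n$, they map each finite $T_k$ to $T^n_k$. As $X$ is continuous at the points $q_i$, they can be chosen to fix these points. Then $\varphi^n\circ\lambda_n\to\varphi$ uniformly, and the claim follows.
\end{proof}

\begin{prop}[Restoring admissibility]\label{prop:recover}
Assume \textup{(I)} and \textup{(SJ)}, and that either \textup{(ND)} holds or $C$ does not depend on $\xi$. Let $W$ be the terminal wealth of an admissible split strategy with capital $x'<x$, and put $b:=(x-x')/2$. Then there are admissible strategies in the $n$-th market, with capital $x$, whose terminal wealths are at least $b+V^n$, where $V^n\ge0$ and $(X^n,V^n)\Rightarrow(X,W)$.
\end{prop}

\begin{proof}
The investor keeps the amount $b$ in cash throughout. A second amount $b$ is spent at time $0$ on a buffer $\beta^n\mathbf e$, where $\mathbf e=(1,\dots,1)$ and $\beta^n:=b/|\ell(-\mathbf e,X^n_0)|$. The variables $\beta^n$ and $1/\beta^n$ are tight.

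Fix an integer $r$, and choose $\eta>0$ with $\Pro^n(\beta^n<2\eta)\le1/r$ for all $n$. By Lemma \ref{lem:rules}, there is an elementary rule with capital $x'$ whose terminal wealth $W'$ and defect $\df$ in the limiting market satisfy
\[
\Pro\bigl(\df\ge\eta\ \text{ or }\ |W'-W|>1/r\bigr)\le1/r .
\]
Let $\varphi^n$, $W^n$ and $\df^n$ belong to this rule in the $n$-th market, and put $\psi^n:=\varphi^n+\beta^n\mathbf e$. Choose $R$ such that $\sup_t(|\psi^n_t|+|X^n_t|)\le R$ with probability at least $1-1/r$, for all $n$. The set
\[
\Gamma:=\bigl\{(\psi,\xi):\ |\psi|+|\xi|\le R,\ \ \psi+e\in C(\xi)\text{ for all }|e|\le\eta\bigr\}
\]
is a compact subset of $O$. Let $\tau^n:=\inf\{t\le1:(\psi^n_t,X^n_t)\notin\Gamma\}$, with $\inf\emptyset=\infty$.

Because $C(\xi)\supseteq\R^{1+d}_+$, we have $\tau^n=\infty$ whenever $\df^n\le\eta$, $\beta^n\ge2\eta$ and the bound $R$ holds. By Lemma \ref{lem:ruleconv}, it follows that $\limsup_n\Pro^n(\tau^n\le1)\le3/r$.

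The investor holds $\psi^n+be_0$ on $[0,\tau^n)$ and only cash from $\tau^n$ onwards. If $\tau^n=0$, no trade is made. If $0<\tau^n\le1$, then $(\psi^n_{\tau^n-},X^n_{\tau^n-})\in\Gamma$. For large $n$, (SJ) then gives $\psi^n_{\tau^n-}\in K(X^n_{\tau^n})$, so this position can be liquidated at time $\tau^n$ for a non-negative amount. The strategy is therefore admissible, and its terminal wealth is at least
\[
b+V^{n,r},\qquad V^{n,r}:=(W^n)^+\ind_{\{\tau^n=\infty\}} .
\]
By Lemma \ref{lem:ruleconv}, the Prokhorov distance between the laws of $(X^n,V^{n,r})$ and $(X,W)$ is at most $4/r+o(1)$ as $n\to\infty$. It remains to let $r=r(n)$ tend to infinity slowly enough.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:opt}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:UI}, the sequence $u_n(x)$ is bounded, and $\E[U^-(v,X)]<\infty$ for all $v>0$.

(a) Pass to a subsequence along which $u_n(x)$ tends to its upper limit. Choose asymptotically optimal strategies and apply Proposition \ref{prop:limit}. The function $U(v,\alpha)=\inf_{\varepsilon>0}U(v+\varepsilon,\alpha)$ is upper semicontinuous on $[0,\infty)\times\D$. So, for each $k$, the portmanteau theorem and Jensen's inequality give
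\[
\limsup_n\E^n[U(W^n,X^n)\wedge k]\;\le\;\E[U(W,X)\wedge k]\;\le\;\E[U(\hat W,X)\wedge k].
\]
Letting $k\to\infty$ and using \eqref{eq:UI}, we obtain
\begin{equation}\label{eq:chain}
\limsup_nu_n(x)\;\le\;\E[U(W,X)]\;\le\;\E[U(\hat W,X)]\;\le\;\bar u(x).
\end{equation}

(b) Let $W$ be the terminal wealth of an admissible split strategy with capital $x$, and let $\lambda\in(0,1)$. Scale this strategy by $1-\lambda$ and add $\lambda x/2$ in cash. This gives the wealth $W_\lambda=(1-\lambda)W+\lambda x/2$ from a capital $x'<x$. We apply Proposition \ref{prop:recover} to $W_\lambda$. The negative parts of $U(b+V^n,X^n)$ are dominated by $U^-(b,X^n)$, which are uniformly integrable. Fatou's lemma and concavity then give
\[
\liminf_nu_n(x)\;\ge\;\E[U(b+W_\lambda,X)]\;\ge\;(1-\lambda)\,\E[U(W,X)]+\lambda\,\E[U(x/2,X)].
\]
Letting $\lambda\downarrow0$ yields $\liminf_nu_n(x)\ge\bar u(x)$. Only the first half of \eqref{eq:UI} was used.

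To see that $\bar u=u$, we apply this inequality to the constant sequence $X^n=X$. Conditions (I) and (ND) then hold trivially, so only (SJ) needs checking. Given a compact $\Gamma\subseteq O$, choose an open set $G\supseteq\Gamma$ with compact closure in $O$. Consider the paths $\alpha$ for which $(\varphi,\alpha_{t-})\in G$ implies $\varphi\in K(\alpha_t)$, for all $\varphi$ and $t$. They form a closed subset of $\D$, because each jump of a $J_1$ limit is a limit of jumps and $K$ has a closed graph. By (SJ), this set carries the law of $X^n$ for large $n$. Hence it carries the law of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Tightness and the description of the limit points follow from Proposition \ref{prop:limit}. By Theorem \ref{thm:main}, all the terms in \eqref{eq:chain} equal the finite number $u(x)$, so the projected split strategy is optimal.

Suppose $U$ is strictly concave, and hence strictly increasing, in $v$. Equality in the middle of \eqref{eq:chain} forces $W=\E[W\,|\,X]=\hat W$. Two optimal split strategies with different terminal wealths would be strictly improved by their average. So $W=W^*$ for every limit point.
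\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}

(i) The spaces $L^2(\F_t)\ominus L^2(\F_{t-})$ are mutually orthogonal in the separable space $L^2(\F_1)$. So, for all but countably many $t$, we have $\F_t=\F_{t-}$ and $X$ is almost surely continuous at $t$. At such times, every $M^h$ is almost surely continuous, and \eqref{eq:ext} gives (I). Both moduli in (NW) and (ND) are bounded by $\hat w_\delta(Z^n,Z^n)$, where $Z^n=(X^n,M^{n,h})$. So these conditions follow from the $J_1$ tightness of $Z^n$ \cite[Thm.~12.4]{Bil}.

(ii) Both moduli are bounded by $\sup_{|t-s|\le\delta}|X^n_t-X^n_s|$. This vanishes in probability as $n\to\infty$ and then $\delta\downarrow0$.

(iii) We discretise as in the proof of \cite[Thm.~4.1]{SW}. Write $M=M^{n,h}$, and let $\sigma_0=0$ and $\sigma_{k+1}=\inf\{t>\sigma_k:|M_t-M_{\sigma_k}|>\gamma/2\}$. Martingale increments are orthogonal, so $\Pro^n(\sigma_N\le1)\le4\|h\|^2_\infty/(N\gamma^2)$. If $|M_t-M_s|>\gamma$, then some $\sigma_k$ lies in $(s,t]$. Consequently,
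\[
\Pro^n\bigl(\hat w_\delta(M,X^n)>\gamma\bigr)\le\frac{4\|h\|_\infty^2}{N\gamma^2}+\sum_{k<N}\Pro^n\Bigl(\sigma_k\le1,\ \sup_{\sigma_k\le t\le(\sigma_k+\delta)\wedge1}|X^n_t-X^n_{\sigma_k}|>\frac\gamma2\Bigr).
\]
Apply Aldous' criterion with $\sigma=\sigma_k\wedge1$, and with $\tau$ the first later time at which $X^n$ has moved by more than $\gamma/2$, capped at $(\sigma+\delta)\wedge1$. It shows that each summand vanishes as $n\to\infty$ and then $\delta\downarrow0$. Finally, let $N\to\infty$.\qed

\section{Proof of the result from Section \ref{sec:levy}}\label{sec:prooflevy}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
We indicate the constraint by a superscript. Put
\[
C_\Sigma(\xi):=\bigcap_{y\in\Sigma}K(\xi+y)=\operatorname{diag}(1,e^{-\xi^1},\dots,e^{-\xi^d})\,C_\Sigma(0).
\]
This is a constraint in the sense of Definition \ref{def:market}, and it satisfies (SJ). Indeed, let $\Gamma$ be a compact subset of the corresponding open set $O$. Write $\Delta X^n_t=y+y'$ with $y\in\Sigma$ and $|y'|\le\delta_n$. For large $n$, $(\varphi,X^n_{t-})\in\Gamma$ implies $\varphi\in C_\Sigma(X^n_{t-}+y')\subseteq K(X^n_t)$. Theorem \ref{thm:main} and Proposition \ref{prop:suff} now give
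\[
u^{C_\Sigma}(x)\;\le\;\liminf_nu_n^{C_\Sigma}(x)\;\le\;\liminf_nu^K_n(x)\;\le\;\limsup_nu^K_n(x)\;\le\;\bar u^K(x).
\]
Since $u^{C_\Sigma}\le u^K\le\bar u^K$, it remains to show that $\bar u^K\le u^{C_\Sigma}$.

Let $(A,B)$ be an admissible split strategy for $K$. A L\'evy process does not jump at predictable times, so $L=A+B$ is a strategy with the same holdings. We have
\[
\varphi_{t-}=\varphi_t+a(X_t)\Delta L_t\in K(X_t).
\]
Thus the predictable function $\ind_{\{\varphi_{t-}\notin K(X_{t-}+y)\}}$ vanishes at every atom $(t,y)$ of the jump measure of $X$. By the compensation formula, it vanishes almost everywhere for $\Pro\otimes\mathrm dt\otimes\nu$. The set of $y$ on which it is non-zero is open. For almost every $t$, this set therefore misses $\operatorname{supp}\nu$, and it never contains $0$.

Hence $\varphi_{t-}\in C_\Sigma(X_{t-})$ for almost every $t$. By right-continuity, $\varphi_t\in C_\Sigma(X_t)$ for all $t<1$. Cancelling the trade at time $1$ does not decrease the terminal wealth, and it makes the strategy admissible for $C_\Sigma$.
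\end{proof}

\end{document}
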